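\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\epsi}{\varepsilon}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\subjclass[2020]{Primary 35J25, 35B65; Secondary 35J15}
\keywords{Oblique derivative problem, Lipschitz domains, $W^2_p$ estimate, div-curl system, small BMO coefficients.}

\title[Oblique derivative problem]{A short proof of the $W^2_p$ estimate for the oblique derivative problem in Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

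\begin{abstract}
We give a short proof of the theorem of Dong and Li on the $W^2_p$ estimate for non-divergence form elliptic equations with small BMO coefficients and an oblique boundary condition, in domains with small Lipschitz constants. We flatten the gradient of the solution instead of the solution itself, so the boundary is differentiated only once. If $\delta$ is the obliqueness constant, the Lipschitz constant may be a small multiple of $\delta$, where the original theorem required a small multiple of $\delta^2$.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the oblique derivative problem
\begin{equation}\label{problem}
\begin{cases}
Lu:=a_{ij}D_{ij}u+a_iD_iu+a_0u=f &\text{in }\Omega,\\
Bu:=b_0u+b_iD_iu=g &\text{on }\p\Omega,
\end{cases}
\end{equation}
and the a priori estimate
\begin{equation}\label{main}
\|u\|_{W^2_p(\Omega)}\le N\big(\|u\|_{L_p(\Omega)}+\|f\|_{L_p(\Omega)}+\|g\|_{W^{1-1/p}_p(\p\Omega)}\big).
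\end{equation}
The operator $L$ is uniformly elliptic, and $b=(b_1,\dots,b_d)$ makes an angle of at least $\arcsin\delta$ with the boundary.

For leading coefficients of vanishing mean oscillation (VMO), interior $W^2_p$ estimates go back to Chiarenza, Frasca, and Longo \cite{CFL}, and the oblique derivative problem in regular domains was treated by Maugeri and Palagachev \cite{MP}. Kim and Krylov \cite{KK} (for $p>2$) and Dong \cite{Dong} (for all $p$) allowed the coefficients to be merely measurable in one variable. This gives half space estimates by reflection.

As for the domain, Lieberman \cite{Lieberman} proved \eqref{main} when $\p\Omega\in C^{1,\alpha}$ with $\alpha>1-1/p$. Dong and Li \cite{DL} showed that a small Lipschitz constant is enough; see \cite{KL} for a recent application. Their proof flattens the boundary with a regularized distance and absorbs its singular second derivatives by Hardy's inequality. It then removes the boundary data by a $W^2_p$ extension theorem, which rests on a mollification at variable scale and a dual Hardy inequality. We know of no other proof of their theorem.

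Our proof needs none of these constructions. Second derivatives of a flattening map $\Phi$ arise only because one differentiates $u\circ\Phi$ twice. We work instead with the vector field $V=(Du)\circ\Phi$, where $\Phi$ is the usual Lipschitz shear. It is no longer a gradient, but its curl is small compared with $DV$. So it suffices to bound $DV$, in a half space, by $a_{ij}D_iV_j$, $\operatorname{curl}V$, and the trace of one component $e\cdot V$. For vector fields the boundary data cause no trouble: one subtracts $Ge$, where $G$ is an ordinary $W^1_p$ extension. Then $e\cdot V$ solves a Dirichlet problem in divergence form, and the other components are recovered by reflecting $V$ along $e$. The only elliptic estimate we quote is the $W^1_p$ estimate for divergence form equations in the whole space and, with zero Dirichlet data, in a half space.

Several ingredients have precedents. It is classical that $b\cdot Du$ solves a Dirichlet problem when the coefficients are constant. Dong \cite{Dong} obtained non-divergence form estimates from divergence form ones by differentiating the equation. Gallistl \cite{Gallistl} took the gradient as the unknown in a numerical method for planar oblique derivative problems. Our use of the div-curl lemma is a variant of the commutator method for VMO coefficients in \cite{CFL,IS}. The bound \eqref{composition} below is a crude form of a composition theorem of Bernicot and Keraani \cite{BK}. Finally, we freeze $b$ as in \cite{KK,DL}.

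Section \ref{sec2} contains the assumptions and the statement, Theorem \ref{thm}. In Section \ref{sec3} we list the quoted results and two elementary lemmas, which are proved in the appendix. The theorem is proved in Section \ref{sec4}. We do not revisit the applications to solvability and to Bellman equations given in \cite{DL}.

\section{Notation and Main Result}\label{sec2}

Let $d\ge2$, $p\in(1,\infty)$, and $p'=p/(p-1)$. We write $x=(x',x^d)$ and $\bR^d_+=\{x^d>0\}$, sum over repeated indices, and use $|\cdot|$ for the Euclidean norm of vectors and matrices. We abbreviate $\|\cdot\|_{L_p(\Sigma)}$ to $\|\cdot\|_{p,\Sigma}$ or $\|\cdot\|_p$. The closure of $C_c^\infty(\Sigma)$ in $W^1_p(\Sigma)$ is $\mathring W^1_p(\Sigma)$. As in \cite{DL}, $W^{1-1/p}_p(\p\Omega)$ is the space of traces of $W^1_p(\Omega)$; we give it the quotient norm. The average of $h$ over $S$ is $(h)_S$, and for $h$ defined on $\bR^d$,
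\[
[h]_*:=\sup_{x\in\bR^d,\ \rho>0}\fint_{B_\rho(x)}|h-(h)_{B_\rho(x)}|.
\]

\begin{definition}\label{def}
A domain $\Omega\subset\bR^d$, bounded or not, is \emph{$\epsi$-Lipschitz} if there is $R_0>0$ with the following property. Each $x_0\in\p\Omega$ is the origin of an orthonormal coordinate system in which
\[
\Omega\cap B_{R_0}=\{x\in B_{R_0}:x^d>\psi(x')\}
\]
for some Lipschitz function $\psi$ on $\bR^{d-1}$ with $\psi(0)=0$ and $|D\psi|\le\epsi$ a.e.
\end{definition}

The coefficients of $L$ are measurable, and for some $\nu\in(0,1]$ the matrix $a=(a_{ij})$ satisfies
\begin{equation}\label{elliptic}
a_{ij}=a_{ji},\qquad \nu|\xi|^2\le a_{ij}\xi_i\xi_j\le\nu^{-1}|\xi|^2\quad\text{for all }\xi\in\bR^d.
\end{equation}
With $n$ the outer unit normal, we also assume that for some $\alpha\in(1-1/p,1]$ and $\delta\in(0,1]$,
\begin{gather}
a_i,a_0\in L_\infty(\Omega),\qquad b_i,b_0\in C^\alpha(\p\Omega),\label{lower}\\
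b\cdot n\ge\delta|b|,\qquad |b|\ge1\qquad\text{a.e. on }\p\Omega.\label{oblique}
\end{gather}

\begin{assumption}[$r_0,\theta$]\label{bmo}
For all $i,j$, all $x\in\overline\Omega$, and all $\rho\in(0,r_0)$,
\[
\fint_{B_\rho(x)\cap\Omega}|a_{ij}-(a_{ij})_{B_\rho(x)\cap\Omega}|\le\theta .
\]
\end{assumption}

The mean oscillation of the matrix $a$ on these sets is then at most $d^2\theta$, in every orthonormal coordinate system.

\begin{theorem}\label{thm}
There are positive constants $\theta_0$ and $\epsi_0$, depending only on $d,p,\nu$, with the following property. Suppose that \eqref{elliptic}--\eqref{oblique} and Assumption \ref{bmo}~$(r_0,\delta\theta_0)$ hold, and that $\Omega$ is $\delta\epsi_0$-Lipschitz. Let $f\in L_p(\Omega)$ and $g\in W^{1-1/p}_p(\p\Omega)$. Then every solution $u\in W^2_p(\Omega)$ of \eqref{problem} satisfies \eqref{main} with
\[
N=N(d,p,\nu,\alpha,\|a_i,a_0\|_\infty,\|b_i,b_0\|_{C^\alpha},r_0,R_0,\delta).
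\]
\end{theorem}

Since $\delta^2\le\delta$, this contains \cite[Theorem 2.3]{DL}, where the domain is $\delta^2\epsi_0$-Lipschitz. It applies in particular to $C^1$ domains and VMO coefficients.

\begin{remark}
The condition $|b|\ge1$ is a normalization: if $\inf|b|>0$, divide $B$ and $g$ by this number. A lower bound on $|b|$ is tacit in \cite{DL}. It cannot be omitted, because $B=0$ satisfies all the other hypotheses.
\end{remark}

\section{Gradient Estimate and Mean Oscillation}\label{sec3}

Throughout, $\Sigma$ stands for either $\bR^d$ or $\bR^d_+$. We begin with the quoted results.

\begin{theorem}[$W^1_p$ estimate]\label{dirichlet}
There is $\theta_1=\theta_1(d,p,\nu)>0$ such that the following holds if $a$ satisfies \eqref{elliptic} on $\bR^d$ and $[a]_*\le\theta_1$. If $w\in\mathring W^1_p(\Sigma)$, $F\in L_p(\Sigma;\bR^d)$, and $D_i(a_{ij}D_jw)=\operatorname{div}F$ in $\Sigma$, then
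\[
\|Dw\|_{p,\Sigma}\le N(d,p,\nu)\|F\|_{p,\Sigma}.
\]
\end{theorem}

Estimates of this kind are due to Di Fazio \cite{DiFazio} and Byun \cite{Byun}. The version above follows from \cite[Theorems 2.2 and 2.3]{DK}. These give the bound with an extra term $N\|w\|_p$, which disappears on dilating, since $[a]_*$ is dilation invariant.

\begin{theorem}[Div-curl lemma]\label{clms}
If $m\in L_\infty(\bR^d)$, $v\in W^1_p(\bR^d)$, and $\phi\in C_c^\infty(\bR^d)$, then for all $i,k$,
\[
\Big|\int_{\bR^d}m\,(D_kv\,D_i\phi-D_iv\,D_k\phi)\Big|\le N(d,p)\,[m]_*\|Dv\|_p\|D\phi\|_{p'}.
\]
\end{theorem}

This is \cite[Theorem II.1]{CLMS} combined with the duality of $H^1$ and BMO \cite{FS}. We also use the John--Nirenberg inequality \cite{JN} in the form
\begin{equation}\label{jn}
\fint_{B_\rho(x)}|h-(h)_{B_\rho(x)}|^d\le N(d)[h]_*^d ,
\end{equation}
and Gagliardo's theorem \cite{Gagliardo} that the quotient norm on the traces of $W^1_p(\bR^d_+)$ is equivalent to
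\[
\|h\|_{\tr}:=\|h\|_{p,\bR^{d-1}}+\Big(\int_{\bR^{d-1}}\int_{\bR^{d-1}}\frac{|h(x')-h(y')|^p}{|x'-y'|^{d+p-2}}\,dx'dy'\Big)^{1/p}.
\]

The next two lemmas are needed only for localization. They are standard, and their short proofs are in the appendix.

\begin{lemma}\label{extension}
Let \eqref{elliptic} and Assumption \ref{bmo}~$(r_0,\theta)$ hold. Let $Q$ be an open cube of diameter $\ell<r_0/2$. Let $\Phi$ be a measure preserving homeomorphism of $\bR^d$ with Lipschitz constant at most $2$ and $\Phi(Q)\subset\Omega$. Then there is $\hat a$ satisfying \eqref{elliptic} on $\bR^d$ such that $\hat a=a\circ\Phi$ in $Q$ and $[\hat a]_*\le N(d)\theta$.
\end{lemma}

\begin{lemma}\label{multiplier}
If $m\in C^\alpha(\bR^{d-1})$ and $1-1/p<\alpha\le1$, then
\[
\|mh\|_{\tr}\le\|m\|_\infty\|h\|_{\tr}+N(d,p,\alpha)\|m\|_{C^\alpha}\|h\|_{p,\bR^{d-1}}.
\]
\end{lemma}

\section{Proof of Theorem \ref{thm}}\label{sec4}

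There are three steps. We estimate one component of a vector field, then the whole field in a half space, and finally we localize. For a $d\times d$ matrix $M$, set
\[
E_a(M):=|a_{ij}M_{ij}|+|M-M^T|.
\]
For a vector field $V$ we write $DV=(D_iV_j)$, so the second term of $E_a(DV)$ measures the curl. Note that
\begin{equation}\label{E}
E_a(D^2u)=|a_{ij}D_{ij}u|,\qquad E_a(M)\le E_a(M')+N(d,\nu)|M-M'|.
\end{equation}
In the first two steps, $a$ satisfies \eqref{elliptic} on $\bR^d$ and all constants depend only on $d,p,\nu$.

\begin{lemma}\label{component}
Suppose that $[a]_*\le\theta_1$. Let $V\in W^1_p(\Sigma;\bR^d)$, and let $e$ be a unit vector such that $w:=e\cdot V\in\mathring W^1_p(\Sigma)$. Then
\begin{equation}\label{one}
\|Dw\|_{p,\Sigma}\le N\big(\|E_a(DV)\|_{p,\Sigma}+[a]_*\|DV\|_{p,\Sigma}\big).
\end{equation}
Moreover, there is $\theta_2\in(0,\theta_1]$ such that if $[a]_*\le\theta_2$, then
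\begin{equation}\label{whole}
\|DV\|_{p,\bR^d}\le N\|E_a(DV)\|_{p,\bR^d}\qquad\text{for all }V\in W^1_p(\bR^d;\bR^d).
\end{equation}
\end{lemma}

\begin{proof}
For $\phi\in C_c^\infty(\Sigma)$ we have the pointwise identity
\begin{align*}
a_{ij}D_jw\,D_i\phi={}&(a_{ij}D_iV_j)\,e_kD_k\phi+e_ka_{ij}(D_jV_k-D_kV_j)D_i\phi\\
&+e_ka_{ij}(D_kV_j\,D_i\phi-D_iV_j\,D_k\phi).
\end{align*}
The first two terms on the right are bounded by $NE_a(DV)|D\phi|$. To the integral of the third we apply Theorem \ref{clms}, after extending $V$ evenly if $\Sigma=\bR^d_+$. Thus
\[
\Big|\int_\Sigma a_{ij}D_jw\,D_i\phi\Big|\le\Lambda\|D\phi\|_{p'},
\]
where $\Lambda$ is the right-hand side of \eqref{one}. By the Hahn--Banach theorem, $D_i(a_{ij}D_jw)=\operatorname{div}F$ in $\Sigma$ for some $F$ with $\|F\|_p\le\Lambda$. Theorem \ref{dirichlet} now gives \eqref{one}.

Since $\mathring W^1_p(\bR^d)=W^1_p(\bR^d)$, in the whole space \eqref{one} applies to every component of $V$. Summing and absorbing the last term gives \eqref{whole}.
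\end{proof}

In a half space, the remaining components are controlled by reflecting along $e$.

\begin{proposition}\label{half}
There is $\theta_3\in(0,\theta_2]$ with the following property. Let $\delta\in(0,1]$, $[a]_*\le\delta\theta_3$, and let $e$ be a unit vector with $|e_d|\ge\delta/2$. Then every $V\in W^1_p(\bR^d_+;\bR^d)$ satisfies
\[
\|DV\|_{p,\bR^d_+}\le\frac N\delta\big(\|E_a(DV)\|_{p,\bR^d_+}+\|e\cdot V\|_{\tr}\big).
\]
\end{proposition}

\begin{proof}
Choose $G\in W^1_p(\bR^d_+)$ with the same trace as $e\cdot V$ and $\|DG\|_p\le N\|e\cdot V\|_{\tr}$. Replacing $V$ by $V-Ge$ and using \eqref{E}, we may assume that $w:=e\cdot V\in\mathring W^1_p(\bR^d_+)$. Define
\[
P(x):=x-2\min\{x^d,0\}\,\frac{e}{e_d},\qquad \widetilde V:=V\circ P,\qquad \widetilde a:=a\circ P.
\]
The map $P$ is the identity on $\overline{\bR^d_+}$. It maps the lower half space linearly onto $\bR^d_+$ with determinant $-1$, and its Lipschitz constant is at most $K:=5/\delta$. In particular $\widetilde V\in W^1_p(\bR^d;\bR^d)$.

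We first bound the oscillation of $\widetilde a$. Given $B_\rho(x)$, let $c$ be the average of $a$ over $B_{K\rho}(P(x))$. Changing variables in each half space and using \eqref{jn}, we get
\[
\fint_{B_\rho(x)}|\widetilde a-c|^d\le2K^d\fint_{B_{K\rho}(P(x))}|a-c|^d\le NK^d[a]_*^d.
\]
By H\"older's inequality, if $\theta_3$ is small then
\begin{equation}\label{composition}
[\widetilde a]_*\le N\delta^{-1}[a]_*\le N\theta_3\le\theta_2 .
\end{equation}

Next, in the lower half space,
\[
D_j\widetilde V=(D_jV)\circ P\quad(j<d),\qquad D_d\widetilde V=\Big(D_dV-\frac2{e_d}\,e_lD_lV\Big)\circ P.
\]
The extra term involves only $Dw$ and the curl, because
\[
e_lD_lV_k=D_kw+e_l(D_lV_k-D_kV_l).
\]
Hence, by \eqref{E},
\[
E_{\widetilde a}(D\widetilde V)\le N\delta^{-1}\big(E_a(DV)+|Dw|\big)\circ P\qquad\text{a.e. in }\bR^d.
\]
By \eqref{composition} we may apply \eqref{whole} to $\widetilde V$ and $\widetilde a$. Together with \eqref{one}, this gives
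\begin{align*}
\|DV\|_{p,\bR^d_+}\le\|D\widetilde V\|_{p,\bR^d}
&\le N\delta^{-1}\big(\|E_a(DV)\|_{p,\bR^d_+}+\|Dw\|_{p,\bR^d_+}\big)\\
&\le N\delta^{-1}\|E_a(DV)\|_{p,\bR^d_+}+N\theta_3\|DV\|_{p,\bR^d_+}.
\end{align*}
The last term is absorbed when $\theta_3$ is small.
\end{proof}

It remains to localize and to flatten the gradient.

\begin{proof}[Proof of Theorem \ref{thm}]
Fix $\theta_0=\theta_3/N(d)$, with $N(d)$ from Lemma \ref{extension}. The constants $\epsi_0\le1/2$ and $r<\min\{1,r_0,R_0\}/(8\sqrt d)$ will be chosen below. We write $N_0$ for constants depending only on $d,p,\nu$, and $N_1$ for constants depending on the quantities listed in the theorem. Constants $N_2$ may depend on $r$ as well.

Choose $G\in W^1_p(\Omega)$ with trace $g$ and $\|G\|_{W^1_p(\Omega)}\le2\|g\|_{W^{1-1/p}_p(\p\Omega)}$, and put
\[
H:=|f|+|u|+|Du|+|G|+|DG|.
\]
Let $C$ be an open cube of diameter $r$ that meets $\Omega$. Take $\zeta\in C_c^\infty(C)$ equal to $1$ on the concentric cube $\frac12C$, with $0\le\zeta\le1$ and $|D\zeta|\le N_0/r$. Set $U:=\zeta Du$. By the equation and \eqref{E},
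\begin{equation}\label{EU}
E_a(DU)\le N_2H\,1_C\qquad\text{in }\Omega.
\end{equation}
We claim that
\begin{equation}\label{local}
\|DU\|_{p,\Omega}\le N_2\|H\|_{p,\Omega\cap C}.
\end{equation}
If $C\subset\Omega$, this follows from \eqref{whole} and \eqref{EU}, once $a|_C$ is extended by Lemma \ref{extension} with $\Phi$ the identity.

Otherwise $C$ contains a point $x_0\in\p\Omega$. We use the coordinates of Definition \ref{def} at $x_0$, so that $C\subset B_r$. Let
\[
\Phi(y):=(y',y^d+\psi(y')),\qquad Q:=(-2r,2r)^{d-1}\times(0,4r).
\]
Both $\Phi$ and $\Phi^{-1}$ fix the origin, preserve measure, and have Lipschitz constant at most $2$. By the restriction on $r$, we have $\Omega\cap B_r\subset\Phi(Q)\subset\Omega\cap B_{R_0}$, and Lemma \ref{extension} provides $\hat a$ with $[\hat a]_*\le\delta\theta_3$. Let $V:=U\circ\Phi$ in $Q$ and $V:=0$ in $\bR^d_+\setminus Q$. Then $V\in W^1_p(\bR^d_+;\bR^d)$, and $V$ vanishes outside $B_{2r}$. Below, $\|DV\|_p$ is taken over $\bR^d_+$.

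\emph{The equation.} By the chain rule, in $Q$ we have $D_dV=(D_dU)\circ\Phi$ and $D_iV=(D_iU)\circ\Phi+D_i\psi\,D_dV$ for $i<d$. Therefore
\begin{equation}\label{chain}
|DV-(DU)\circ\Phi|\le\delta\epsi_0|DV|,
\end{equation}
and \eqref{E} and \eqref{EU} give
\begin{equation}\label{EV}
\|E_{\hat a}(DV)\|_{p,\bR^d_+}\le N_0\delta\epsi_0\|DV\|_p+N_2\|H\|_{p,\Omega\cap C}.
\end{equation}

\emph{The boundary condition.} Near $x_0$ we have $n=(D\psi,-1)/\sqrt{1+|D\psi|^2}$, so \eqref{oblique} yields $\delta|b|\le|b_d|+\delta\epsi_0|b|$ a.e. Since $b$ is continuous, $e:=b(x_0)/|b(x_0)|$ satisfies $|e_d|\ge\delta/2$. For $|y'|\le2r$ put
\[
m(y'):=b(\Phi(y',0))-b(x_0),\qquad m_0(y'):=b_0(\Phi(y',0)).
\]
Extend both functions to $\bR^{d-1}$ by composing with the nearest point projection onto $\{|y'|\le2r\}$. Then $\|m\|_\infty\le N_1r^\alpha$ and $\|m\|_{C^\alpha}+\|m_0\|_{C^\alpha}\le N_1$. Multiplying $Bu=g$ by $\zeta$, we find that
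\[
|b(x_0)|\,e\cdot V=(\zeta G)\circ\Phi-m_0\,(\zeta u)\circ\Phi-m\cdot V\qquad\text{on }\{y^d=0\}.
\]
Since $V$ vanishes for $y^d\ge2r$, integration in $y^d$ gives
\[
\|V\|_{p,\bR^d_+}\le2r\|DV\|_p,\qquad \|V(\cdot,0)\|_{p,\bR^{d-1}}\le(2r)^{1-1/p}\|DV\|_p.
\]
In particular $\|V\|_{\tr}\le N_0\|DV\|_p$. Using $|b(x_0)|\ge1$, Lemma \ref{multiplier}, and $r^\alpha\le r^{1-1/p}$, we obtain
\begin{equation}\label{trace}
\|e\cdot V\|_{\tr}\le N_1r^{1-1/p}\|DV\|_p+N_2\|H\|_{p,\Omega\cap C}.
\end{equation}

\emph{Conclusion.} Proposition \ref{half}, \eqref{EV}, and \eqref{trace} imply
\[
\|DV\|_p\le\big(N_0\epsi_0+N_1r^{1-1/p}\big)\|DV\|_p+N_2\|H\|_{p,\Omega\cap C}.
\]
Choose $\epsi_0=\epsi_0(d,p,\nu)$ with $N_0\epsi_0\le1/4$, and then $r$ with $N_1r^{1-1/p}\le1/4$. The first term on the right is absorbed, and \eqref{local} follows from \eqref{chain}.

Now tile $\bR^d$ by cubes $\frac12C$. The cubes $C$ have bounded overlap, and $DU=D^2u$ in $\Omega\cap\frac12C$. Summing the $p$-th powers of \eqref{local}, we get
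\[
\|D^2u\|_{p,\Omega}\le N_2\big(\|f\|_{p,\Omega}+\|u\|_{W^1_p(\Omega)}+\|g\|_{W^{1-1/p}_p(\p\Omega)}\big).
\]
Finally, $\Omega$ satisfies the cone condition with a cone depending only on $d$ and $R_0$. Hence, by \cite[Theorem 5.2]{AF}, for every $\eta>0$,
\[
\|Du\|_{p,\Omega}\le\eta\|D^2u\|_{p,\Omega}+N(d,p,R_0,\eta)\|u\|_{p,\Omega}.
\]
Taking $\eta$ small proves \eqref{main}.
\end{proof}

\appendix
\section{Extension of Coefficients and H\"older Multipliers}

\begin{proof}[Proof of Lemma \ref{extension}]
Tile $\bR^d$ by reflecting $Q$ repeatedly in its faces, and let $\pi:\bR^d\to\overline Q$ be the corresponding folding map. It is $1$-Lipschitz, it is the identity on $Q$, and it is an isometry on each tile. Put $\hat a:=a\circ\Phi\circ\pi$.

Given a ball $B_\rho(y)$, let $s:=\min\{\rho,\ell\}$ and $S:=\Omega\cap B_{2s}(\Phi(\pi(y)))$. The ball meets at most $N(d)(\rho/s)^d$ tiles, and $\Phi\circ\pi$ sends almost all of it into $S$. Since $2s<r_0$,
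\[
\int_{B_\rho(y)}|\hat a-(a)_S|\le N(\rho/s)^d\int_S|a-(a)_S|\le N\rho^d\theta .
\]
Hence $[\hat a]_*\le N(d)\theta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{multiplier}]
We have
\[
|(mh)(x')-(mh)(y')|\le\|m\|_\infty|h(x')-h(y')|+2\|m\|_{C^\alpha}\min\{|x'-y'|^\alpha,1\}\,|h(y')|.
\]
Insert this into the definition of $\|mh\|_{\tr}$. In the second term, the integral in $x'$ is a multiple of $\int_0^\infty\min\{t^\alpha,1\}^p\,t^{-p}\,dt$, which is finite because $\alpha>1-1/p$ and $p>1$.
\end{proof}

\end{document}
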